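# The zero-temperature fixed point of spin glasses in a field at two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The expansion around the Bethe lattice predicts a zero-temperature fixed point for the spin glass in a field below eight dimensions. Its exponents are known at first order in $\epsilon=8-d$, and it has been left open whether higher loops could raise the upper critical dimension. Starting from the same rules as the one-loop computation, we bound the diagrams of every order by scalar Feynman diagrams in $d-2$ dimensions. We then evaluate all the two-loop diagrams of the cubic theory in closed form and obtain the critical exponents at order $\epsilon^2$. The relation $\theta\nu=1$, which holds at one loop, fails at two.

---

The fate of the spin-glass (SG) transition in a field is still unsettled in finite dimensions. The one-loop replica renormalization group (RG) has no stable fixed point (FP) below $d=6$ [1]. The Migdal-Kadanoff RG finds a zero-temperature FP, but only above $d\simeq8$ [2]. The review [3] compares these approaches and ends with the $M$-layer expansion around the Bethe lattice (BL) [4], whose one-loop correction at $T=0$ becomes important below $d=8$ [5].

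The search for a FP announced in ref. [3] has since been completed at one loop, in ref. [6] for short-range models and in refs. [6, 7] for long-range ones. To our knowledge nothing is known beyond that order. In ref. [5] the authors stress that higher diagrams might diverge above eight dimensions, so that they can only claim $d_u\ge 8$ for the upper critical dimension.

In this work we exclude such divergences at every order, within the rules used in refs. [6, 7], and we carry the expansion to two loops. With $\epsilon=8-d$, and up to terms $O(\epsilon^3)$, we find

$$
\begin{aligned}
\nu&=\frac12+\frac{\epsilon}{16}+\frac{3943-300\pi^2}{98304}\,\epsilon^2, &
\eta&=-\frac{\epsilon}{16}+\frac{11100\pi^2-120247}{294912}\,\epsilon^2,\\
\bar\eta&=\frac{3\epsilon}{16}+\frac{21900\pi^2-223747}{294912}\,\epsilon^2, &
\omega&=-\epsilon+\frac{13011-300\pi^2}{10240}\,\epsilon^2 .
\end{aligned}\tag{1}
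$$

The first-order terms are those of ref. [6]. The second-order ones are new. As in ref. [6], this is a perturbative RG derivation from the premises listed below, and not a theorem on the cubic lattice.

## 1. The M-layer rules at zero temperature

We consider $H=-\sum J_{ij}\sigma_i\sigma_j-\sum H_i\sigma_i$, with symmetrically distributed couplings and Gaussian fields. The observables are those of ref. [6].

A *soft cluster* is a set of spins that can be reversed in the ground state at vanishing cost. The susceptibility $\chi_n$ is the volume integral of the probability density that $n$ spins belong to one soft cluster. Minimizing the energy over all spins but two gives an effective coupling $J_{\rm eff}$ between them, and $\chi_{\rm dis}$ is, up to a constant, the volume integral of the probability that $J_{\rm eff}\ne0$. At a distance $\tau$ from the critical point,

$$\xi\propto\tau^{-\nu},\qquad \chi_2\propto\xi^{2-\eta},\qquad \chi_{\rm dis}\propto\xi^{4-\bar\eta}.$$

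The energy of the large clusters scales as $\xi^{-\theta}$, with $\theta=2+\eta-\bar\eta$. Their fractal dimension is $d_f=(d+2-\eta-\theta)/2$. Corrections to scaling decay as $\xi^{\omega}$.

We take three ingredients from earlier work.

1. **The diagrams** [4, 5]. An observable is a sum over topological diagrams, with the symmetry factors of a scalar field theory and a factor $1/M$ per loop. Each line $\alpha$ has a length $L_\alpha$, which is integrated over. A diagram with $\ell$ loops carries the factor $(4\pi)^{-\ell d/2}U^{-d/2}e^{-\tau S}$, where
$$S=\sum_\alpha L_\alpha,\qquad U=\sum_{T}\prod_{\alpha\notin T}L_\alpha,$$
and $T$ runs over spanning trees. A self-energy at momentum $k$ has a further factor $e^{-k^2R}$, where $R$ is the electrical resistance between its external vertices. These factors multiply the *line-connected* value of the observable, which is its alternating sum over all removals of lines.

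2. **The distribution of a long line** (Eq. (6) of ref. [6], Eq. (43) of ref. [7]). In suitable energy units, a BL chain of length $L$ transmits fields $u,u'$ and a coupling $J$ with distribution
$$P_B(u)P_B(u')\delta(J)+{\rm const}\;\tilde\lambda^L\,\psi(u)\psi(u')\,\mu_L(J),$$
$$\mu_L(J)=\tfrac12L^2e^{-L|J|}-L\,\delta(J).\tag{2}$$
Here $P_B$ is the cavity distribution and $\psi\geq0$ is the critical eigenfunction. The factor $\tilde\lambda^L$ is included in $e^{-\tau S}$. This large-$L$ form is the Ansatz of those works, and we do not rederive it.

3. **The scaling hypothesis** [6]. The dimensionless coupling $\xi^{-d}\chi_{\rm dis}\chi_3^2/\chi_2^4$ tends to a FP. Section 5 tests this at two loops.

The line-connected subtraction removes the term $P_BP_B\,\delta(J)$. Each line therefore carries the signed measure $\mu_L$, which has total mass zero. Each vertex $v$ carries an independent field $h_v$, whose density $f_v$ is a convolution of $\psi$, $P_B$ and the Gaussian. This density is smooth and rapidly decaying. We normalize $f_v(0)=1$ and absorb all constants in the cubic coupling $g$.

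We call *marks* the vertices that are required to belong to the cluster. Given a configuration $\sigma$, let $K_\alpha=J_\alpha\sigma_v\sigma_{v'}$ for the line $\alpha=(v,v')$. Reversing a set $B$ costs $2\mathcal E(B)$, with

$$\mathcal E(B)=\sum_{v\in B}\sigma_vh_v+\sum_{\alpha\in\partial B}K_\alpha .$$

The weight of a diagram is then

$$N^f=\int\prod_\alpha\mu_{L_\alpha}(J_\alpha)\,dJ_\alpha\sum_\sigma\sum_{C}\int\prod_v\frac{f_v(h_v)\,dh_v}{2}\;\delta(\mathcal E(C))\prod_B\Theta(\mathcal E(B)),\tag{3}$$

where $\Theta(0)=1$ and $C$ runs over the connected sets that contain all the marks.

## 2. The bound on diagrams of any order

We show that for every one-particle irreducible (1PI) diagram with $L_\alpha\geq 1$,

$$N^f=N+O(U/L_{\min}),\qquad |N|\le {\rm const}\cdot U .\tag{4}$$

Here $N$ is independent of $f$ and homogeneous of degree $\ell$ in the lengths. The constants do not depend on the lengths. The argument orders the lines by scale, in the spirit of Hepp's sectors [8].

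Fix $\sigma$ and $C$, and change variables to $z_v=\sigma_vh_v+\sum_{\alpha\ni v}K_\alpha$. Then

$$\mathcal E(B)=z(B)-2K(B),$$

where $z(B)$ is the sum of the $z_v$ in $B$ and $K(B)$ is the sum over the lines with both ends in $B$.

By Eq. (2), integrating over a line amounts to three operations: taking the difference $\Delta_\alpha$ between the values at $J_\alpha$ and at $0$, averaging over a Laplace variable $J_\alpha$ with $\overline{|J_\alpha|}=1/L_\alpha$, and multiplying by $L_\alpha$. For the lines inside $C$ we bound the two terms of the difference separately. We call the other lines *outer*. They do not appear in $\mathcal E(C)$.

First set $f_v=1$, and let $I=\prod_B\Theta(\mathcal E(B))$. We estimate the volume of the support of $\prod_{\rm outer}\Delta_\alpha I$ on the hyperplane $\mathcal E(C)=0$.

1. Choose a threshold $t$, delete the lines with $|J_\alpha|\le t$, and consider the remaining components $\Gamma$. One has $\mathcal E(B)=\sum_\Gamma\mathcal E(B\cap\Gamma)+O(t)$. When $I=1$ all these terms are non-negative, so $\mathcal E(B)=O(t)$ implies $\mathcal E(B\cap\Gamma)=O(t)$.

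2. If $\Gamma$ meets $C$, apply this to $B=C$. Otherwise some deleted outer line $\alpha$ leaves $\Gamma$. On the support, switching $\alpha$ on or off changes $I$ for some on/off choice of the other lines. In the choice with $I=1$, some $B$ containing both ends of $\alpha$ must then have $\mathcal E(B)\le2|J_\alpha|$.

3. Hence each $\Gamma$ contains a non-empty set $B_\Gamma$ such that $z(B_\Gamma)$ lies within $O(t)$ of one of finitely many values. These sets are disjoint, so the linear forms $z(B_\Gamma)$ are independent.

4. Raise $t$ through the couplings of a spanning tree $T$ that maximizes $\prod_T|J_\alpha|$. Each step creates one more component. Starting from $z(C)$, each step therefore supplies a new independent form, confined to a window $O(|J_\alpha|)$.

The forms have integer coefficients and can be chosen in finitely many ways, so the volume is $O(\prod_T|J_\alpha|)$. The last step also gives $|z_v|=O(\max|J_\alpha|)$. Averaging over the couplings,

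$$|N|\le{\rm const}\prod_\alpha L_\alpha\sum_T\prod_{\alpha\in T}L_\alpha^{-1}={\rm const}\cdot U .$$

Rescaling couplings and fields together shows that $N$ has degree (lines) $-$ (vertices) $+1=\ell$.

Now restore $f$. By the Leibniz rule, each outer difference acts either on $I$ or on $\prod f_v$. If all act on $I$, replacing $f_v$ by $1$ costs a further factor $O(\max|J_\alpha|)$.

A difference that acts on $\prod f_v$ gives a factor $O(|J_\alpha|)$ and removes the line from $I$. Each remaining connected piece is bounded by its own tree product as above, and an isolated vertex gives $O(1)$. The removed lines join these trees into a spanning tree. At least one removed line is left over, because the diagram has no bridge. This proves Eq. (4).

Since $|U^{-d/2}N^f|\le{\rm const}\cdot U^{-(d-2)/2}$ pointwise, no diagram or subdiagram is more singular than its scalar counterpart in $d-2$ dimensions. Vertices of degree four or more are thus irrelevant near $d=8$, and no loop order can push the Ginzburg criterion above eight. Together with the one-loop divergence of ref. [5], this gives $d_u=8$. The shift by two recalls the random-field problem [9], although here it concerns only the power counting.

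## 3. The weights at one and two loops

By Eq. (4) we can take flat fields, with measure $dh_v/2$. When convenient we restrict them to a large box $|h_v|<\Lambda$. A term that does not depend on one of the couplings vanishes, because $\mu_L$ has zero mass. In particular tadpoles vanish, since they only shift a flat field.

### Series and parallel rules

For two marks, integrating over their fields in Eq. (3) gives $|J_{\rm eff}|$. It is useful to consider the more general observable $(|J_{\rm eff}|-w)_+$. It equals $\frac12|J_{\rm eff}+w|+\frac12|J_{\rm eff}-w|-w$, so it is obtained by adding one line between the marks, and the flat-field limit applies to it too. We write its weight as $N-wD+o(w)$. Thus $D$ is the weight of the event $J_{\rm eff}\neq0$.

A single line has weight $e^{-Lw}$. Two couplings in series through a spin with field $h$ give

$$|J_{\rm eff}|=\min\big(|J_1|,\,|J_2|,\,\tfrac12(|J_1|+|J_2|-|h|)\big)_+,$$

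from which

$$\int\frac{dh}2\,(|J_{\rm eff}|-w)_+=(|J_1|-w)_+(|J_2|-w)_+ .\tag{5}$$

Weights in series multiply, so the two-point function obeys a Dyson equation,

$$\mathcal G(k,w)^{-1}=k^2+\tau+w-\Sigma(k,w),$$

where $\Sigma$ is the sum of the 1PI diagrams. In the same way, each external leg of a three-point diagram contributes a factor $|J_{\rm eff}|$. Therefore $\chi_3\propto\Gamma_3\,\mathcal G(0,0)^3$, where $\Gamma_3$ is the sum of the 1PI diagrams with three marks.

Couplings in parallel add. The Fourier transform of $\mu_L$ is $-Lt^2/(L^2+t^2)$, and partial fractions give

$$\mu_a*\mu_b=\kappa_a\mu_a+\kappa_b\mu_b,\qquad \kappa_a=-\frac{a^2b}{a^2-b^2},\quad\kappa_b=\frac{ab^2}{a^2-b^2}.\tag{6}$$

The one-loop bubble thus has $N=-ab/(a+b)$, as in ref. [5], and $D=-ab$.

### Clusters containing every vertex

Consider two vertices $p,q$ joined by several chains whose interior vertices are all marks. For chain $i$, let $s_i$ be its total length and $e_i=\sum_{j<j'}L_jL_{j'}$ the sum over pairs of its lines.

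Suppose that $C$ contains every vertex, and gauge $\sigma$ to $+1$. The constraints become $|h(B)|\le K(\partial B)$ for all $B$. The delta function fixes $h_q$. After the sum over $\sigma$, every other vertex has measure $dh$.

On one chain, let $\phi_j$ be the sum of the interior fields that precede line $j$. The sets that avoid $p$ and $q$ impose $|\phi_j-\phi_{j'}|\le K_j+K_{j'}$ for $j\neq j'$. The sets that separate $p$ from $q$ confine $h_p$ to an interval of length $2(\sum_i\hat K_i)_+$, where for each chain

$$\hat K=\tfrac12\min_j(K_j+\phi_j)+\tfrac12\min_j(K_j-\phi_j).$$

The measure of $\hat K$ has two parts.

- If all $K_j>0$, then $2\hat K$ is the length of the intersection of the intervals $[\phi_j-K_j,\phi_j+K_j]$. The integral of $(\hat K-w)_+$ over the fields is $\frac12\prod_j2(K_j-w)_+$, and its integral over the couplings is $\frac12e^{-sw}$. The density for $\hat K>0$ is therefore $\frac12s^2e^{-s\hat K}$.
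- If $K_j=-w\le0$, the constraints force $|\phi_{j'}-\phi_j|\le K_{j'}-w$ for every other line, and $\hat K=-w$. Each of these lines contributes $e^{-L_{j'}w}$. This gives a density $\frac12\sum_jL_j^2\,e^{-s|\hat K|}$ for $\hat K<0$, and an atom $-s$ at zero.

The integral of $e^{t\hat K}$ against this measure is

$$\rho_i(t)=\frac{s_it^2}{s_i^2-t^2}-\frac{e_i}{s_i+t}.$$

The density of $\sum_i\hat K_i$ on the positive axis is fixed by the poles at $t=s_i$, which gives

$$N_{\rm all}=\sum_i\prod_{j\ne i}\rho_j(s_i).\tag{7}$$

With two chains this is the weight of a cycle whose vertices are all marks:

$$N_{\rm cycle}=-\frac1S\sum_{\alpha<\beta}L_\alpha L_\beta .\tag{8}$$

Every two-loop 1PI cubic diagram consists of three chains between $p$ and $q$. We label it by the numbers of marks on the chains. The self-energies are $(2,0,0)$ and $(1,1,0)$. The vertices are $(3,0,0)$, $(2,1,0)$ and $(1,1,1)$. From now on

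$$S=s_1+s_2+s_3,\qquad U=s_1s_2+s_2s_3+s_3s_1,\qquad P=s_1s_2s_3,$$
$$Q=(s_1+s_2)(s_2+s_3)(s_3+s_1)=SU-P .$$

Expanding Eq. (7) in the $e_i$ gives

$$Q\,N_{\rm all}=P(U+e_1+e_2+e_3)+\sum_{i<j}e_ie_j(s_i+s_j).\tag{9}$$

### Marks on at least two chains

In this case $C$ contains $p$, $q$, or both. Let $a_i$ and $b_i$ be the lengths of the lines of chain $i$ adjacent to $p$ and to $q$, respectively. For a chain without marks, $a_i=b_i=s_i$.

Suppose that only $q$ is excluded from $C$, and take $\sigma_q=+1$. The rest of the diagram is a tree rooted at $p$. It flips as a whole when the cavity field entering each line lies in $[-|J|,|J|]$ and the total field on $p$ vanishes.

Reversing $q$ changes the field sent to $p$ by chain $i$ by an amount $2\delta_i$. We have $|\delta_i|>w$ when the last coupling exceeds $w$ in modulus and a shift $2w$ saturates none of the other lines. The first event has weight $b_ie^{-b_iw}$, and each other line contributes $e^{-Lw}$. The measure of $\delta_i$ is symmetric and has zero mass, so it equals $(b_i/s_i)\mu_{s_i}$.

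The spin $q$ is stable when $h_q$ exceeds $|\delta_1+\delta_2+\delta_3|$ plus terms that depend on a single chain. Those terms and the cutoff $\Lambda$ drop out, leaving the integral of $-|\delta_1+\delta_2+\delta_3|$. By Eq. (9) with $e_i=0$, this equals $-b_1b_2b_3U/Q$. Adding the symmetric case,

$$N=\frac1Q\Big[P(U+e_1+e_2+e_3)+\sum_{i<j}e_ie_j(s_i+s_j)-U(a_1a_2a_3+b_1b_2b_3)\Big].\tag{10}$$

### All marks on one chain

Let $m$ be the distance between the outermost marks on chain 1. Let $e'$ be the product of the two lengths into which a third mark divides $m$, with $e'=0$ for two marks.

We reduce the rest of the diagram with Eqs. (5) and (6). It becomes a combination of two lines, with coefficients $\kappa_{s_2}$ and $\kappa_{s_3}$. For each of them, Eq. (8) gives $-m+(m^2-e')/(s_1+s_j)$. Summing,

$$N=\frac{m\,s_2s_3}{s_2+s_3}-(m^2-e')\frac PQ .\tag{11}$$

For two marks, Eq. (6) shows that the $D$ of two objects in parallel is minus the product of their $D$'s. Hence

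$$D=m\,s_2s_3\Big[1+\frac{s_1-m}{s_2+s_3}\Big].\tag{12}$$

### The disconnected weight of diagram (1,1,0)

Call $\sigma_1,\sigma_2$ the marks on chains 1 and 2, and set $t_i=s_i+s_3$. The weight $D$ is one quarter of the area of the region of the plane $(h_p,h_q)$ where $J_{\rm eff}\ne0$. Each line is either present, with weight $L$, or absent, with weight $-L$. We take the difference with respect to the line $pq$ first.

**All four lines attached to the marks are present.** The coupling $J_{\rm eff}$ is piecewise linear in the fields and couplings. It vanishes on an open set only if the optimal $(\sigma_p,\sigma_q)$ is the same for all four values of $(\sigma_1,\sigma_2)$.

Gauge the coupling of $pq$ to $K>0$. Let

$$\alpha_p=|J_{1p}|+|J_{2p}|,\qquad \alpha_q=|J_{1q}|+|J_{2q}|.$$

Let $m_i=\min(|J_{ip}|,|J_{iq}|)$ if $J_{ip}J_{iq}<0$, and $m_i=0$ otherwise. The state $(+,+)$ is always optimal when

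$$h_p>\alpha_p-K,\qquad h_q>\alpha_q-K,\qquad h_p+h_q>\alpha_p+\alpha_q-2m_1-2m_2 .$$

The state $(+,-)$ is always optimal when $h_p>\alpha_p+K$ and $-h_q>\alpha_q+K$. The other two states follow by symmetry. The four regions have total area

$$4(\Lambda-\alpha_p)(\Lambda-\alpha_q)+4K^2-4(K-m_1-m_2)_+^2 .$$

The $K$-dependent part of the observable is thus $(K-m_1-m_2)_+^2-K^2$. Using $\overline{e^{-s_3m_i}}=1-s_3/(2t_i)$, this case contributes

$$e_1e_2\Big[-\frac1{t_1}-\frac1{t_2}+\frac{s_3}{2t_1t_2}\Big].$$

**One of the four is absent.** Say it is $1q$. Then $J_{\rm eff}\neq0$ exactly when $\sigma_p$ depends on the marks. At fixed $h_q$ this happens in an interval of length $2|J_{1p}|+2|J_{2p}+J'|$, where $J'$ is the series coupling through $q$. Equations (5) and (6) give

$$-e_1\Big[a_2-\frac{a_2(b_2+s_3)}{t_2}\Big]=-\frac{e_1a_2^2}{t_2}.$$

The four such cases add up to $-e_1(s_2^2-2e_2)/t_2-e_2(s_1^2-2e_1)/t_1$.

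**Two or more are absent.** Only the two open chains through $pq$ survive. They give $b_1a_2(a_1+s_3+b_2)+a_1b_2(b_1+s_3+a_2)$.

The total is

$$D=\frac{e_2(e_1+s_1s_3)}{t_1}+\frac{e_1(e_2+s_2s_3)}{t_2}+\frac{s_3e_1e_2}{2t_1t_2}+s_3(a_1b_2+a_2b_1).\tag{13}$$

As a check, for $a_1\to0$ the diagram becomes series-parallel, and Eqs. (10) and (13) reduce to Eqs. (11) and (12). For $s_3\to0$ they give the weights of two bubbles in series.

## 4. The two-loop integrals

We need four quantities at $k=w=0$:

$$F_k=\partial_{k^2}\mathcal G^{-1},\qquad F_\tau=\partial_\tau\mathcal G^{-1},\qquad F_w=\partial_w\mathcal G^{-1},\qquad F_g=\Gamma_3/g .$$

Their diagrams have weights $NR$, $NS$, $D$ and $N$, respectively. We use dimensional regularization, in which $\tau$ is measured from the shifted critical point. With $\lambda_0=g^2(4\pi)^{-d/2}\Gamma(1+\epsilon/2)\tau^{-\epsilon/2}$,

$$F_X=1-\frac{c_X}{\epsilon}\lambda_0+\frac{\langle W_X\rangle}{12\,\epsilon}\lambda_0^2+\dots,\qquad
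\langle W\rangle=\frac1{\Gamma(\epsilon)}\int_0^\infty d^3s\;e^{-S}U^{-d/2}\,W .\tag{14}$$

Terms of order $\epsilon^0\lambda_0^2$ are not needed. The one-loop weights (6) and (8) give

$$c_k=\int_0^1x^2(1-x)^2dx=\frac1{30},\qquad c_\tau=c_w=\int_0^1x(1-x)\,dx=\frac16,\qquad c_g=\frac14 .$$

In Eq. (14), $1/12$ is the symmetry factor of three chains between two vertices. The function $W_X$ is the weight integrated over all positions of the labelled marks.

For diagram $(2,0,0)$ we write $m=xs_1$, where $x$ has density $2(1-x)$. The resistance is

$$R=s_1x(1-x)+x^2P/U .$$

For diagram $(1,1,0)$ we write $a_i=x_is_i$ with $x_i$ uniform, and

$$R=s_1x_1(1-x_1)+s_2x_2(1-x_2)+(x_1-x_2)^2P/U .$$

On a chain with $n$ marks, the averages of $a_i$ and $e_i$ are $s_i/(n+1)$ and $ns_i^2/(2n+4)$. For diagram $(3,0,0)$, the averages of $m$ and $m^2-e'$ are $s_1/2$ and $s_1^2/4$.

Below, $\sum$ runs over the distinct permutations of the chains, which are six for $(2,1,0)$ and three otherwise. Equations (10)–(13) give

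$$
\begin{aligned}
QW_\tau^{200}&=SP\sum s_1^2\Big(\frac U3+\frac{s_1^2}6\Big),\\
QW_\tau^{110}&=S\sum2s_1s_2\Big[\frac{PU}2+\frac{P(s_1^2+s_2^2)}6+\frac{s_1^2s_2^2(s_1+s_2)}{36}\Big],\\
QW_w^{200}&=P\sum s_1^2\Big[\frac Q3+\frac{s_1(U+s_1^2)}6\Big],\\
QW_w^{110}&=Q\sum2s_1s_2\Big[\frac{s_1s_2^2(s_1+6s_3)}{36t_1}+\frac{s_2s_1^2(s_2+6s_3)}{36t_2}+\frac{s_1^2s_2^2s_3}{72t_1t_2}+\frac P2\Big],\\
QW_k^{200}&=P\sum s_1^2\Big[\frac{Us_1}{15}+\frac P{10}+\frac{s_1^3}{30}+\frac{Ps_1^2}{30U}\Big],\\
QW_k^{110}&=\sum2s_1s_2\Big[\frac{PU(s_1+s_2)}{12}+\frac{P^2}9+\frac{P(s_1^3+s_2^3)}{30}+\frac{Ps_1s_2(s_1+s_2)}{36}\\
&\qquad\qquad+\frac{P^2(s_1^2+s_2^2)}{45U}+\frac{s_1^2s_2^2(s_1+s_2)^2}{180}+\frac{Ps_1^2s_2^2(s_1+s_2)}{360U}\Big],\\
QW_g^{300}&=P\sum s_1^3\Big(\frac U2+\frac{s_1^2}4\Big),\\
QW_g^{210}&=\sum3s_1s_2^2\Big[\frac{2PU}3+\frac{Ps_1^2}6+\frac{Ps_2^2}4+\frac{s_1^2s_2^2(s_1+s_2)}{24}\Big],\\
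QW_g^{111}&=6P\Big[\frac{3PU}4+\frac P6\sum s_1^2+\frac1{36}\sum s_1^2s_2^2(s_1+s_2)\Big].
\end{aligned}
$$

Written in terms of $S$, $U$ and $P$, these involve only eight monomials. We denote by $Y_j$ the integral $\langle\text{monomial}/Q\rangle$. The values, up to $O(\epsilon)$, are as follows.

| | monomial | value | | monomial | value |
|---|---|---|---|---|---|
| $Y_1$ | $S^5P$ | $\frac{16}{5\epsilon}+\frac{293}{75}-\frac{\pi^2}4$ | $Y_5$ | $SU^2P$ | $3-\frac{\pi^2}4$ |
| $Y_2$ | $S^4P^2/U$ | $\frac1{5\epsilon}+\frac{1669}{600}-\frac{\pi^2}4$ | $Y_6$ | $S^2P^2$ | $\frac{\pi^2}4-\frac73$ |
| $Y_3$ | $S^3UP$ | $\frac1\epsilon-\frac{17}{12}+\frac{\pi^2}4$ | $Y_7$ | $UP^2$ | $\frac52-\frac{\pi^2}4$ |
| $Y_4$ | $S^2U^3$ | $\frac6\epsilon+6-\frac{\pi^2}4$ | $Y_8$ | $SP^3/U$ | $\frac{\pi^2}4-\frac{59}{24}$ |

To derive them, set $s\propto(t,x,1-x)$ and $y=x(1-x)$, so that $U=t+y$ and $P=ty$. For $W$ of degree five,

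$$\langle W\rangle=\int_0^1dx\int_0^\infty dt\,(1+t)^{-\epsilon}(t+y)^{-4+\epsilon/2}\,W(t,x,1-x).$$

The only transcendental integral is

$$\langle U^4/Q\rangle=\int_0^1\frac{dx}{2x-1}\ln\frac x{1-x}=\frac{\pi^2}4 .$$

The identities $Q=SU-P$ and $(U+s_1^2)/Q=1/(s_2+s_3)$, summed over the chains, reduce all the others to integrals that can diverge only at $t\to\infty$:

$$
\begin{aligned}
Y_4+\pi^2/4&=3\langle U^3/(s_2+s_3)\rangle=6/\epsilon+6,\\
Y_4-Y_5&=3\langle s_1U^2\rangle=6/\epsilon+3,\\
Y_5-Y_7&=\langle UP\rangle=1/2,\\
Y_6+Y_7&=3\langle P^2/(s_2+s_3)\rangle=1/6,\\
Y_6-Y_8&=3\langle s_1P^2/U\rangle=1/8,\\
Y_3-2Y_5+3Y_7&=3\langle s_1UP/(s_2+s_3)\rangle=1/\epsilon+1/12,\\
Y_2-3Y_6+4Y_8&=3\langle s_1^2P^2/[U(s_2+s_3)]\rangle=1/(5\epsilon)-31/600,\\
Y_1-4Y_3+2Y_5+5Y_6-2Y_7&=3\langle s_1^3P/(s_2+s_3)\rangle=-4/(5\epsilon)-82/75 .
\end{aligned}
$$

The divergent ones follow from the large-$t$ expansion of the integrand. Up to $O(\epsilon)$,

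$$\int_0^\infty\frac{t^n\,(1+t)^{-\epsilon}\,dt}{(t+y)^{n+1-\epsilon/2}}=\frac2\epsilon-\ln y-\sum_{j=1}^n\frac1j,$$

$$\int_0^\infty\frac{t^4\,(1+t)^{-\epsilon}\,dt}{(t+y)^{4-\epsilon/2}}=-\frac{8y}\epsilon+4y\ln y+\frac{16y}3-2,$$

the second being defined by analytic continuation. Finally, $\int_0^1y^n\ln y\,dx$ equals $-2$, $-\frac5{18}$ and $-\frac{47}{900}$ for $n=0,1,2$. The eight equations determine the table.

The diagrams then take the following values.

| diagram | combination | value |
|---|---|---|
| $\langle W_\tau^{200}\rangle$ | $\frac16(Y_1-2Y_3-2Y_5+4Y_6)$ | $\frac1{5\epsilon}-\frac{1289}{900}+\frac{\pi^2}8$ |
| $\langle W_\tau^{110}\rangle$ | $\frac1{18}(3Y_3+Y_4+5Y_5-Y_6)$ | $\frac1{2\epsilon}+\frac{229}{216}-\frac{\pi^2}{18}$ |
| $\langle W_w^{200}\rangle$ | $\frac16(Y_1-2Y_3-2Y_5+3Y_6+2Y_7)$ | $\frac1{5\epsilon}-\frac{21}{100}$ |
| $\langle W_w^{110}\rangle$ | $\frac1{36}(6Y_3+2Y_4+13Y_5-8Y_6-15Y_7)$ | $\frac1{2\epsilon}+\frac{71}{108}-\frac{\pi^2}{72}$ |
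| $\langle W_k^{200}\rangle$ | $\frac1{30}(Y_1+Y_2-3Y_3-Y_5+4Y_6-3Y_7+4Y_8)$ | $\frac1{75\epsilon}-\frac{11237}{18000}+\frac{7\pi^2}{120}$ |
| $\langle W_k^{110}\rangle$ | $\frac1{180}(6Y_3+2Y_4+Y_5-13Y_6-15Y_7-3Y_8)$ | $\frac1{10\epsilon}+\frac{161}{4320}+\frac{\pi^2}{360}$ |
| $\langle W_g^{300}\rangle$ | $\frac14(Y_1-3Y_3-Y_5+5Y_6+Y_7)$ | $\frac1{20\epsilon}-\frac{401}{400}+\frac{\pi^2}{16}$ |
| $\langle W_g^{210}\rangle$ | $\frac18(3Y_3+Y_4-7Y_6-21Y_7)$ | $\frac9{8\epsilon}-\frac{413}{96}+\frac{\pi^2}2$ |
| $\langle W_g^{111}\rangle$ | $\frac16(Y_5+4Y_6+14Y_7)$ | $\frac{43}9-\frac{11\pi^2}{24}$ |

For each $X$ we write the sum of the corresponding rows as $\langle W_X\rangle=r'_X/\epsilon+r_X$.

## 5. The fixed point at second order

We define $\xi^{-2}=\tau F_\tau/F_k$. In the scaling regime this $\xi$ is proportional to the second-moment correlation length, and

$$\chi_2\propto\xi^2/F_k,\qquad\chi_{\rm dis}\propto F_w\chi_2^2,\qquad\chi_3\propto gF_g\chi_2^3 .$$

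Up to normalization, the dimensionless coupling of ref. [6] is therefore

$$\lambda=\lambda_0\,\frac{F_g^2F_w}{F_k^4}\Big(\frac{F_\tau}{F_k}\Big)^{-\epsilon/2}.$$

Set $b=2c_g+c_w-4c_k=8/15$ and $c_*=c_\tau-c_k=2/15$. To the order needed,

$$\lambda_0=\lambda+\Big(\frac b\epsilon-\frac{c_*}2\Big)\lambda^2,\qquad \frac{d\ln\xi}{d\ln\tau^{-1/2}}=1+\frac{c_*}2\lambda .$$

Differentiating Eq. (14) gives

$$\gamma_X\equiv\frac{d\ln F_X}{d\ln\xi}=-c_X\lambda+\Big[\frac{r'_X-6c_X(c_X+b)}{6\epsilon}+\frac{r_X}6+c_*c_X\Big]\lambda^2+O(\lambda^3).\tag{15}$$

Scaling requires the pole to cancel for each of the four functions. The table gives

$$r'_k=\frac{17}{150},\qquad r'_\tau=r'_w=\frac7{10},\qquad r'_g=\frac{47}{40},$$

and each of these equals $6c_X(c_X+b)$. The scaling hypothesis thus passes four tests at two loops, none of which was imposed.

One can also test Eq. (15) and the method of integration on the ordinary $\phi^3$ theory, by setting $N=1$ and $d=6-\epsilon$. Then $c_k=-1/6$, $c_\tau=c_g=-1$, $r_k=-17/36$ and $r_g=3/4$. One recovers the known two-loop coefficients, $13/216$ for $\eta$ and $125/72$ for the flow of the squared coupling [10].

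For the SG, Eq. (15) becomes

$$
\begin{aligned}
\gamma_k&=-\frac\lambda{30}+\Big(\frac{11\pi^2}{1080}-\frac{60517}{648000}\Big)\lambda^2, &
\gamma_\tau&=-\frac\lambda6+\Big(\frac{5\pi^2}{432}-\frac{1289}{32400}\Big)\lambda^2,\\
\gamma_w&=-\frac\lambda6+\Big(\frac{196}{2025}-\frac{\pi^2}{432}\Big)\lambda^2, &
\gamma_g&=-\frac\lambda4+\Big(\frac{5\pi^2}{288}-\frac{2353}{43200}\Big)\lambda^2 .
\end{aligned}
$$

The flow equation is

$$\frac{d\lambda}{d\ln\xi}=\lambda(\epsilon+2\gamma_g+\gamma_w-4\gamma_k)=\epsilon\lambda-\frac8{15}\lambda^2+\Big(\frac{4337}{12000}-\frac{\pi^2}{120}\Big)\lambda^3+O(\lambda^4).\tag{16}$$

For small $\epsilon>0$ it has the stable FP

$$\lambda^*=\frac{15}8\epsilon+\Big(\frac{15}8\Big)^3\Big(\frac{4337}{12000}-\frac{\pi^2}{120}\Big)\epsilon^2+O(\epsilon^3).$$

At this point $F_X\propto\xi^{\gamma_X}$, so that

$$\eta=\gamma_k,\qquad \frac1\nu=2+\gamma_\tau-\gamma_k,\qquad\bar\eta=2\gamma_k-\gamma_w,$$

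and $\omega$ is the slope of Eq. (16). Substituting $\lambda^*$ gives Eq. (1). The energy exponent and the fractal dimension of the soft clusters are

$$\theta=2-\frac\epsilon4-\frac{25(12\pi^2-115)}{8192}\epsilon^2,\qquad d_f=4-\frac{11\epsilon}{32}+\frac{16747-300\pi^2}{589824}\epsilon^2 .$$

At first order $\gamma_\tau=\gamma_w$, and so $\theta\nu=1$. From the one-loop result alone, one could suspect an exact identity that leaves only two independent exponents. The two-loop result excludes it:

$$\theta\nu=1-\frac{25(6\pi^2-59)}{6144}\,\epsilon^2+O(\epsilon^3).$$

The coefficient is only about $9\times10^{-4}$, so the energy of the large clusters should be almost linear in $\tau$ just below eight dimensions.

Direct substitution in the truncated series gives these estimates:

| $d$ | $\nu$ | $\eta$ | $\bar\eta$ | $\theta$ | $d_f$ |
|---|---|---|---|---|---|
| 7 | 0.57 | −0.10 | 0.16 | 1.74 | 3.68 |
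| 6 | 0.66 | −0.27 | 0.27 | 1.46 | 3.41 |

The second-order terms are modest for $\nu$, $\theta$ and $d_f$, and sizeable for $\eta$. The series $\omega\simeq-\epsilon+0.98\,\epsilon^2$ cannot be used at integer dimension without resummation. These results do not locate the lower critical dimension. They also do not decide whether the same FP governs the transition at $T>0$, which requires the analogue of Eq. (2) at small positive temperature.
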